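# Branch points of Stokes wave on deep water: infinitely many sheets, dense singularities and absence of a closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations indicate that the Riemann surface of a Stokes wave has infinitely many sheets, and local expansions have suggested that all its finite singularities are square root branch points. The first statement is proved here for every non-limiting Stokes wave, together with a $2/3$ power law in the sheet number. The complete analytic continuation is then studied for every non-flat periodic wave on deep water, including the limiting wave. Its square root branch points project onto a dense subset of the plane. So do singularities of a new kind, which have no convergent expansion in fractional powers. At any point other than a corner, the branches of the conformal map approximate arbitrarily prescribed values of a function and of finitely many derivatives. Consequently neither the conformal map nor the wave profile satisfies an algebraic differential equation. The proofs use no numerical input and no restriction on the amplitude.

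## 1. Introduction

Lushnikov (2016), referred to below as L16, continued Stokes waves numerically through several hundred sheets of their Riemann surface and concluded that the number of sheets is infinite. In this paper we prove that conclusion. We then show that these sheets form a small part of a surface whose singularities are dense and are not all of square root type.

We use the units of L16, with unit gravity, period $2\pi$ and wave speed $c$. The fluid is the image of the lower half-plane $\mathbb C^-$ of $w=u+iv$ under a conformal map $z(w)=x+iy$. On the real line Bernoulli's condition reads
$$|z_u|^2(c^2-2y)=c^2. \tag{1.1}$$
A *periodic wave* means a function $z$, holomorphic with $z_w\ne0$ in $\mathbb C^-$ and continuous up to the real line, such that:

- $z-w$ is bounded, $2\pi$-periodic and not constant;
- $z$ is analytic across the real line and satisfies (1.1), except possibly at finitely many *corners* $u_j$ per period, near which $|z_w|$ is comparable with $|w-u_j|^{-1/3}$.

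A *non-limiting Stokes wave* is a periodic wave without corners, symmetric about its crest $x=u=0$, with $x_u>0$ for all $u$ and $y_u<0$ for $0<u<\pi$. The existence theory is reviewed by Toland (1996). The limiting Stokes wave is a periodic wave with one corner per period (Amick, Fraenkel & Toland 1982; Amick & Fraenkel 1987).

Grant (1973) and Tanveer (1991) treated (1.1) as an ordinary differential equation (ODE) for the continuation of $z$. They showed that finite singularities in the physical sheet are square root branch points. Continuation to a plane cut above the crests was studied rigorously by Plotnikov & Toland (2002) and numerically by Dyachenko, Lushnikov & Korotkevich (2016).

Knowledge of the other sheets rests on computations and formal series; see Byrnes, Deconinck & Semenova (2025) for a recent account. L16 found a chain of branch points at $w=\pm iv_c$ and further square roots away from the axes. It conjectured that no other type occurs for $|\mathrm{Re}\,w|<\pi$, while noting that an essential singularity coupled to a square root could not be excluded. Crew & Trinh (2016) computed more branch points and argued from dominant balances that only square roots are admissible.

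A *branch* of $z$ will mean a holomorphic germ obtained from the physical one by continuation along any path in $\mathbb C$. A branch point $w_1$ has *order* $1/2$ if $z=z(w_1)+\beta(w-w_1)^{1/2}+\dots$ is a convergent series in $(w-w_1)^{1/2}$ with $\beta\neq0$. Order $3/2$ is defined similarly. Our results are the following.

**Result I.** *Every non-limiting Stokes wave has an infinite chain of distinct sheets $l=1,2,\dots$, the first being physical. For some $v_c>0$, sheets $l$ and $l+1$ are joined by a branch point of order $1/2$ at $w=iv_c$ if $l$ is odd, and of order $3/2$ at $w=-iv_c$ if $l$ is even. The values $z=iy_l$ at these points satisfy $y_1<y_2<\dots$ and*
$$y_l\sim(\kappa l)^{2/3}\quad(l\to\infty),\qquad \kappa\ge 3cv_c/\sqrt2 . \tag{1.2}$$

**Result II.** *For every periodic wave, the positions of the branch points of order $1/2$ are dense in the $w$-plane.*

**Result III.** *Let $w_1$ be any branch point of order $1/2$ of a periodic wave. There is an arc ending at $\bar w_1$ along which infinitely many branches of $z$ continue analytically and have a finite limit, but are not given by a convergent series in any fractional power of $w-\bar w_1$. Such transcendental singularities are therefore dense. For a non-limiting Stokes wave they occur at $w=-iv_c$.*

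**Result IV.** *For every periodic wave, every $n\ge 0$ and every $w_0\in\mathbb C$ other than a corner, the vectors $(z,z',\dots,z^{(n)})(w_0)$ of all branches are dense in $\mathbb C^{n+1}$. Neither $z(w)$ nor the profile $y=\eta(x)$ satisfies a nontrivial polynomial ODE of any order.*

The idea of obtaining dense solutions from return maps near infinity comes from the theory of generic polynomial ODEs, due to Khudai-Verenov, Ilyashenko, Shcherbakov and Nakai (see Nakai 1994; Ilyashenko & Yakovenko 2008). Here the coefficient of the ODE is the unknown wave itself, so genericity cannot be assumed. We use instead two return maps whose relevant asymptotic terms depend only on $c$.

Section 2 rewrites (1.1) as an Abel equation, and Section 3 proves Result I. Section 4 describes the solutions at large depth, and Section 5 constructs the return maps. Results II, III and IV are proved in Sections 6, 7 and 8. Section 9 states what remains open. Appendix A contains one asymptotic estimate.

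## 2. Equation of Stokes wave as an Abel equation

Let
$$s=iw,\qquad A(s)=\frac{c^2}{2}+iz,\qquad f^*(s)=\overline{f(-\bar s)} .$$
The fluid occupies $\mathrm{Re}\,s>0$, where
$$A(s+2\pi i)=A(s)+2\pi i,\qquad A'=1+O(e^{-\mathrm{Re}\,s})\quad(\mathrm{Re}\,s\to\infty). \tag{2.1}$$
The reflection $s\mapsto-\bar s$ corresponds to $w\mapsto\bar w$. The operation $*$ takes branches of $A$ at $s$ to branches of $A^*$ at $-\bar s$, and conversely. Equation (1.1) says that $X=A$ and $Y=A^*$ satisfy
$$X'Y'(X+Y)=-c^2. \tag{2.2}$$
This relation is symmetric in $X,Y$ and is preserved by $*$.

Let $\mathcal R$ be the connected Riemann surface of all branches of $A$ with $A'\ne0$. We denote its points by their coordinate $s$, and call those on the physical branch with $\mathrm{Re}\,s>0$ *fluid points*. With $X=A$ and $P=A+Y$, equation (2.2) is an Abel equation on $\mathcal R$,
$$P'=A'-\frac{c^2}{A'P}. \tag{2.3}$$
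In terms of $U=c/A'$ it becomes
$$\frac{d(P^2)}{dA}=2P-2U^2. \tag{2.4}$$

The graphs of solutions lie on the complex integral curves, or *leaves*, of the vector field
$$\dot s=A'P,\qquad \dot P=A'^2P-c^2, \tag{2.5}$$
which has no zeros on $\mathcal R\times\mathbb C$. The leaf through $(s_0,0)$ is
$$s-s_0=-\frac{A'(s_0)}{2c^2}P^2+O(P^3), \tag{2.6}$$
so $P$ has a branch point of order $1/2$ there. For $r=1/P$ we have
$$r'=-A'r^2+\frac{c^2r^3}{A'}, \tag{2.7}$$
which is regular and has the solution $r\equiv0$. Hence a solution with large initial value continues along any fixed path in $\mathcal R$, and (2.3) gives its final value as
$$P\mapsto P+\int A'\,ds-\frac{c^2}{P}\int\frac{ds}{A'}+O(P^{-2}). \tag{2.8}$$

A union of leaves will be called *invariant*. Closures and complements of invariant sets are invariant. We need the following form of Painlevé's theorem on first order equations (cf. Hille 1997).

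*The number of points of an invariant set over $s\in\mathcal R$, with $P=0$ counted twice, is independent of $s$.*

Indeed, take any $(s_0,P_0)$, allowing $P_0=\infty$. The local leaves through all nearby points cover a fixed disk about $s_0$. They cover it once if $P_0\ne0$, and twice if $P_0=0$, by (2.6) and Rouché's theorem. So the set of $s$ carrying at least $d$ points is open. It is also closed: if $s_j\to s_0$, then $d$ points over $s_j$ converge along a subsequence on the Riemann sphere, and for large $j$ their local leaves give at least $d$ points over $s_0$. Connectedness of $\mathcal R$ proves the statement.

Let $\mathcal L$ be the union of those leaves on which $P-A$ is a branch of $A^*$. It is nonempty, since $P=A+A^*$ solves (2.3) near the free surface. Each point $(s,P)\in\mathcal L$ with $P\ne0$ provides a branch $(P-A)^*$ of $A$ at $-\bar s$, with nonzero derivative.

If $Y(s)$ is a branch of $A^*$, then so is $Y(s-2\pi i)-2\pi i$. By (2.1), the part of $\mathcal L$ over the fluid is therefore unchanged by
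$$(s,P)\mapsto(s\pm2\pi i,P). \tag{2.9}$$
The same is true of its closure $\overline{\mathcal L}$.

## 3. Infinite chain of sheets joined at $w=\pm iv_c$

In this section the wave is a non-limiting Stokes wave, so that $A^*(s)=A(-s)$.

### 3.1. Branch point in the physical sheet

The content of this subsection is close to Plotnikov & Toland (2002). We give a direct argument which applies to each wave separately.

By the maximum principle, $\mathrm{Re}\,A'>0$ in the fluid, and $\mathrm{Im}\,A'<0$ in the part $0<\mathrm{Im}\,s<\pi$. Thus $A=\xi+ix$, with $\xi=c^2/2-y$, is a global coordinate in the fluid. We have $\mathrm{Im}\,U^2>0$ for $0<x<\pi$, while $U$ is real for $x=0,\pi$.

We continue $P=A+A^*$ down each vertical line from its surface value $P=|U|^2>0$. By (2.4), $V=P^2$ satisfies $V_\xi=2P-2U^2$. It cannot blow up at finite depth, so only a zero of $P$ can stop the continuation.

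For $0<x<\pi$ we have $\partial_\xi\mathrm{Im}\,V<0$ whenever $\mathrm{Im}\,P\le0$. So $P$ enters the open fourth quadrant. It stays there, because $\mathrm{Im}\,V$ remains negative and decreasing. Hence $P$ has no zero.

On the lines $x=0,\pi$ the function $V$ is real, and $V_\xi=\partial_x\mathrm{Im}\,V$ as long as $P\neq0$. On $x=\pi$ this gives $V_\xi\ge0$, so again there is no zero. On $x=0$ it gives $V_\xi\le0$.

At the crest $P<c^2$, because $|U|$ has its surface minimum there and the mean of $\ln|U|$ over $u$ is $\ln c$. Since $U\to c$ at depth, $V_\xi$ on $x=0$ would eventually stay below a negative constant if $P$ had no zero. So $P$ has a first zero, at some $s=v_c>0$.

Now $A(-s)=P(s)-A(s)$. By symmetry and periodicity, $z$ is holomorphic in the plane cut along $2\pi k+[iv_c,i\infty)$, $k\in\mathbb Z$. By (2.6), it has a branch point of order $1/2$ at $iv_c$. Also $A'>0$ on $(-v_c,v_c]$, by (2.2).

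### 3.2. Continuation through all sheets of the chain

Both branch points are unfolded by setting
$$f(\theta)=-A(v_c\cos\theta).$$
By Section 3.1, $f$ is real analytic on $[-\pi,\pi]$ and $f'>0$ on $(0,\pi]$. Equation (2.2) becomes
$$f'(\theta)f'(\theta+\pi)S(\theta)=c^2v_c^2\sin^2\theta,\qquad S(\theta)=f(\theta)+f(\theta+\pi). \tag{3.1}$$
This holds on $[-\pi,0]$, and so also for small $\theta>0$. There $S>0$, since $S(0)=0$ and $S'(0)=f'(\pi)>0$.

Suppose that $f$ is analytic on $(0,\Theta)$, with $f'>0$ except for double zeros at the multiples of $2\pi$. This is true for some $\Theta>\pi$. Then $G=c^2v_c^2\sin^2\theta/f'(\theta)$ is analytic on $(0,\Theta)$, and is positive except for double zeros at the odd multiples of $\pi$.

The function $F(\theta)=f(\theta+\pi)$ solves $F'=G/(f+F)$. The denominator starts positive and cannot decrease, so $F$ continues analytically over $(0,\Theta)$. This extends the supposition to $(0,\Theta+\pi)$, and by induction to $(0,\infty)$.

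The interval $(l-1)\pi<\theta<l\pi$ represents the segment $-v_c<s<v_c$ in sheet $l$. The sheets are distinct because $f$ is strictly increasing. Near $\theta=l\pi$, the quantity $\theta-l\pi$ is an invertible analytic function of $(s-(-1)^lv_c)^{1/2}$. The function $f-f(l\pi)$ has a simple zero there for odd $l$ and a triple zero for even $l$. This gives the orders in Result I, with $y_l=c^2/2+f(l\pi)$.

### 3.3. The $2/3$ power law in the sheet number

Comparing (3.1) at $\theta$ and $\theta+\pi$ gives, for $\theta>0$,
$$f'(\theta+2\pi)=f'(\theta)\frac{S(\theta)}{S(\theta+\pi)}\le f'(\theta). \tag{3.2}$$
So $S(\theta+\pi)-S(\theta)=f(\theta+2\pi)-f(\theta)$ is positive and nonincreasing. It follows that $S(\theta-\pi)S(\theta+\pi)\le S(\theta)^2$ for $\theta>\pi$.

Put $p_+=f'(\theta)S(\theta)^{1/2}$ and $p_-=f'(\theta)S(\theta-\pi)^{1/2}$. The last inequality and (3.2) give
$$p_-(\theta)\le p_-(\theta+2\pi)\le p_+(\theta+2\pi)\le p_+(\theta).$$
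If $f$ were bounded, the first inequality would bound its increment per period from below, which is absurd. So $f\to\infty$. Its increments per period are bounded, hence $S(\theta-\pi)/S(\theta)\to1$ and $S/(2f)\to1$.

Thus $p_+$ and $p_-$ approach a common $2\pi$-periodic function $p$ uniformly, and
$$(f^{3/2})'=\frac{3}{2\sqrt2}\,p+o(1).$$
This proves (1.2) with $\kappa=\frac{3}{4\sqrt2}\int_0^{2\pi}p\,d\theta$. By (3.1), $p(\theta)p(\theta+\pi)=c^2v_c^2\sin^2\theta$. Hence $p(\theta)+p(\theta+\pi)\ge2cv_c|\sin\theta|$, which gives the bound on $\kappa$. Result I is proved.

## 4. Solutions of the Abel equation at large depth

From now on $z$ is an arbitrary periodic wave. Call $(s,P)$ *$R$-deep* if $s$ is a fluid point and $\mathrm{Re}\,s$, $\mathrm{Re}\,P$ and $\mathrm{Im}\,P$ all exceed $R$.

### 4.1. Invariant sets without deep points

*If an invariant set $\mathcal S$ has no $R$-deep point for some $R$, then it has at most one point over each $s\in\mathcal R$, counted as in Section 2. Moreover $P\to c^2$ on $\mathcal S$ as $\mathrm{Re}\,s\to\infty$ in the fluid.*

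To prove this, increase $R$ until $ds/dP=A'P/(A'^2P-c^2)$ is within $1/4$ of $1$ for $\mathrm{Re}\,s\ge R$ and $|P|\ge R$. Suppose that $\mathrm{Re}\,s>R$ and $|P|>4R$. At least one of the rays from $P$ with directions $e^{i\pi/6}$ and $e^{i\pi/3}$ misses the disk of radius $R$ about $0$. Along that ray $\mathrm{Re}\,s$ increases, and the leaf reaches an $R$-deep point. So $|P|\le4R$ on $\mathcal S$ when $\mathrm{Re}\,s>R$.

Next suppose that $(s_j,P_j)\in\mathcal S$, with $\mathrm{Re}\,s_j\to\infty$ and $P_j\to P_\infty\ne c^2$. At bounded distance from $s_j$ the field (2.5) converges to $\dot s=P$, $\dot P=P-c^2$. The solution $P=c^2+(P_\infty-c^2)e^t$ of the limit system leaves $|P|\le5R$ in finite time. By continuous dependence, this contradicts the bound just obtained. Hence $P\to c^2$ on $\mathcal S$.

Two points over a fluid point with $\mathrm{Re}\,s$ large would now give solutions $P_1\ne P_2$ that stay near $c^2$ along the horizontal ray to the right. But
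$$(P_1-P_2)'=\frac{c^2}{A'P_1P_2}(P_1-P_2),$$
and the coefficient tends to $c^{-2}>0$, so the difference is unbounded. There is therefore at most one point over such $s$. By Section 2 the same holds over all of $\mathcal R$.

### 4.2. Existence of deep points of $\mathcal L$

*The set $\mathcal L$ has $R$-deep points for every $R$.*

Otherwise $\mathcal L$ has exactly one point over each $s$, and $P\neq0$ there. This defines a single-valued holomorphic function $P$ in the fluid. It tends to $c^2$ at depth and equals $A+A^*$ near the regular points of the surface.

Near a corner $s_j$, equation (2.3) gives
$$|(P^2)'|\le C|s-s_j|^{-1/3}(1+|P|^2).$$
Gronwall's inequality along radii shows that $P$ is bounded there.

Thus $P-A$ extends $A^*$ to the whole plane, the corners being removable. The entire function $A^*+s$ is periodic and is bounded as $\mathrm{Re}\,s\to\pm\infty$. By Liouville's theorem it is constant. Then $z-w$ is constant, which was excluded.

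## 5. Two return maps for large $P$

We take the fluid point $s=1$ as base point and set
$$\Lambda=\{P:(1,P)\in\overline{\mathcal L}\}.$$

### 5.1. Shift by one period

For a fluid point with $\mathrm{Re}\,s\ge1$, let $T_s$ be the map (2.8) along the segment from $s$ to $s+2\pi i$. Both integrals in (2.8) equal $2\pi i$, as is seen by moving the segment to infinite depth. So, uniformly in $s$,
$$T_s(P)=P+2\pi i-\frac{2\pi ic^2}{P}+O(P^{-2}). \tag{5.1}$$
Choose $R_0\ge1$ so that $T_s^{\pm1}(P)$ is defined and lies within $\pi$ of $P\pm2\pi i$ whenever $|P|>R_0$. By (2.9), these maps preserve the fibre of $\overline{\mathcal L}$ over $s$.

Iterating $T_s$ and then moving to the base point by (2.8), we obtain:

(a) *If $s$ is a fluid point, $\mathrm{Re}\,s\ge1$ and $\mathrm{Im}\,P>R_0$, there are $P_m$ with $\mathrm{Im}\,P_m\to+\infty$ such that, for each $m$, $(s,P)\in\overline{\mathcal L}$ if and only if $P_m\in\Lambda$.*

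Write $T=T_1$ and $I_0(P)=P+c^2\ln P$, with the principal logarithm. By (5.1),
$$I_0(T^{\pm1}P)=I_0(P)\pm2\pi i+O(P^{-2})\qquad(\pm\mathrm{Im}\,P>R_0).$$
The errors are summable along orbits, which gives the usual Fatou coordinates
$$I_\pm(P)=\lim_{m\to\infty}\big[I_0(T^{\pm m}P)\mp2\pi im\big]=P+c^2\ln P+O(|\mathrm{Im}\,P|^{-1}). \tag{5.2}$$
They satisfy $I_\pm(T^{\pm1}P)=I_\pm(P)\pm2\pi i$. By Cauchy's estimate, $I_\pm'\to1$ as $|\mathrm{Im}\,P|\to\infty$. So $I_\pm$ is injective in a half-plane $H_\pm=\{\pm\mathrm{Im}\,P>R_1\}$.

Two points of $H_\pm$ whose coordinates differ by a multiple of $2\pi i$ therefore lie on one orbit, and we have:

(b) *For $P\in H_\pm$, whether $P$ belongs to $\Lambda$ depends only on $I_\pm(P)$ modulo $2\pi i$.*

### 5.2. Turn around a distant branch point

Fix an $R$-deep point of $\mathcal L$ with $R$ large. It provides a branch $B$ of $A$ at a point $s_0$ with $\mathrm{Re}\,s_0<-R$. The pair $B,A^*$ satisfies (2.2), where $A^*$ now denotes the reflection of the physical branch, holomorphic for $\mathrm{Re}\,s<0$.

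Put $E=B+A^*$ and $a=-(A^*)'=1+O(e^{\mathrm{Re}\,s})$. Then $E_0=E(s_0)$ has real part greater than $R$, and
$$B'=\frac{c^2}{aE},\qquad \frac{ds}{dE}=-\frac{aE}{a^2E-c^2}. \tag{5.3}$$
The last expression is within $1/4$ of $-1$ for $\mathrm{Re}\,s<-R$ and $\mathrm{Re}\,E>R$. So $s(E)$ continues over the sector $|\arg(E-E_0)|\le\pi/3$, with $\mathrm{Re}\,s<-R-|E-E_0|/4$. The function $B=E-A^*(s)$ continues with it. Thus $E$ serves as a local coordinate on $\mathcal R$ throughout this sector.

On this branch (2.3) reads $P'=c^2/(aE)-aE/P$. By (5.3) it is equivalent to
$$\frac{d}{dE}(P^2-E^2)=2g(E)(E-P),\qquad g=\frac{c^2}{a^2E-c^2}=\frac{c^2}{E}+O(E^{-2}). \tag{5.4}$$

Let $N$ be large with $|\arg N|<\pi/4$. The leaf through $E=N$, $P=0$ gives two solutions of (5.4). Appendix A shows that both continue along the segment from $N$ to $E_0$, and arrive with the values $\pm i(N+c^2)+c^2\ln N+C_1+o(1)$.

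We carry these values to the base point along a fixed path in $\mathcal R$. By (2.8) we obtain
$$P_\pm(N)=\pm iN+c^2\ln N+C_\pm+o(1), \tag{5.5}$$
uniformly as $N\to\infty$, with constants $C_\pm$. These functions are holomorphic, by analytic dependence on initial data. The two points $(1,P_\pm(N))$ lie on one leaf.

The logarithms in (5.2) and (5.5) have the same sign, so they add:
$$I_\pm(P_\pm(N))=\pm iN+2c^2\ln N+C'_\pm+o(1). \tag{5.6}$$
Let $I$ be large with $|\arg(-iI)|<\pi/6$. Rouché's theorem in the disk $|N+iI|<|I|/10$ gives a unique solution $N(I)=-iI+O(\ln|I|)$ of $I_+(P_+(N))=I$, holomorphic in $I$. Adding the two equations (5.6), we find
$$J(I)\equiv I_-\big(P_-(N(I))\big)=-I+4c^2\ln(-iI)+C_2+o(1). \tag{5.7}$$

## 6. Density of square root branch points

Consider the set
$$K=I_+(\Lambda\cap H_+)+2\pi i\mathbb Z .$$
It is nonempty by (a) and Section 4.2. By (b), a point $P\in H_+$ lies in $\Lambda$ exactly when $I_+(P)\in K$. Every complex number has a translate by $2\pi im$ in the open set $I_+(H_+)$, by the construction of $N(I)$. So $K$ is closed.

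The points $P_\pm(N)$ lie in $\Lambda$ together or not at all. Hence (b) also gives:

(c) *For $I$ in the domain of $J$, whether $I$ belongs to $K$ depends only on $J(I)$ modulo $2\pi i$.*

Let $\Gamma$ be the group of all $\omega\in\mathbb C$ with $K+\omega=K$. Suppose that $\omega_m,\tilde\omega_m\in\Gamma$ tend to infinity in the sector $|\arg(-i\omega)|\le\pi/8$, with
$$\tilde\omega_m-\omega_m\in2\pi i\mathbb Z,\qquad \tilde\omega_m/\omega_m\to\lambda\ne0 .$$
We claim that
$$4c^2\ln\lambda\in\Gamma. \tag{6.1}$$

Take $I\in K$. By (5.7),
$$J(\tilde I+\tilde\omega_m)-J(I+\omega_m)+\tilde\omega_m-\omega_m\ \longrightarrow\ I-\tilde I+4c^2\ln\lambda$$
locally uniformly in $\tilde I$. By Hurwitz's theorem the left side has zeros $\tilde I_m\to I+4c^2\ln\lambda$. Since $I+\omega_m\in K$, property (c) gives $\tilde I_m+\tilde\omega_m\in K$, and so $\tilde I_m\in K$. As $K$ is closed, $I+4c^2\ln\lambda\in K$. Exchanging the two sequences gives the opposite translation and proves (6.1).

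We apply (6.1) twice. First take $\omega_m=2\pi im$ and $\tilde\omega_m=2\pi i\lfloor\lambda m\rfloor$, with any $\lambda>0$. This shows that $\mathbb R\subset\Gamma$.

We may then take $\omega_m=2\pi m(i+t)$ and $\tilde\omega_m=2\pi m(2i+t)$, with $-1/3\le t\le1/3$. The arguments of $\lambda=(2i+t)/(i+t)$ fill an interval around zero. So $\Gamma$ contains a neighbourhood of $0$. Hence $\Gamma=\mathbb C$, $K=\mathbb C$ and $H_+\subset\Lambda$.

By (a), every $R_0$-deep point now lies in $\overline{\mathcal L}$. Section 4.1 shows that the complement of $\overline{\mathcal L}$ has at most one point over each $s$. This complement is open, so it is empty:
$$\overline{\mathcal L}=\mathcal R\times\mathbb C. \tag{6.2}$$

A dense invariant set meets every complex curve transverse to the leaves in a dense subset. By (2.5), the curve $P=0$ is transverse. Hence $(s,0)\in\mathcal L$ for a dense set of $s\in\mathcal R$. By (2.6), each such point gives a branch point of $A$ of order $1/2$ at $-\bar s$.

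Finally, $\mathcal R$ has a point over every $s$ other than a corner. For $\mathrm{Re}\,s\ge0$ take the physical branch. For $\mathrm{Re}\,s<0$ take the branch provided by a point of $\mathcal L$ over the fluid point $-\bar s$, with $P\neq0$. This proves Result II.

## 7. Transcendental singularities for finite values of $w$

Let $A=b+\beta(s-s_1)^{1/2}+\dots$, $\beta\ne0$, be any branch point of order $1/2$. Then $s$ is analytic in $A$ near $b$, and $U=c\,ds/dA$ has a simple zero there. Put
$$\gamma=\frac{4c^2}{\beta^4},\qquad t=\gamma(A-b),\qquad P=\frac{t^2Q}{\gamma}.$$
Then $U^2=t^2\mu(t)/\gamma$, with $\mu$ analytic and $\mu(0)=1$. Equation (2.4) becomes
$$t^2\frac{dQ}{dt}=1-\frac{\mu(t)}{Q}-2tQ. \tag{7.1}$$
This is a saddle-node, whose local behaviour is classical (Ilyashenko & Yakovenko 2008). We derive what is needed and then use (6.2) to show that the wave realizes it.

A short interval $0<t\le t_0$ is an arc in $\mathcal R$ ending at the branch point. In the disk $|Q-1|\le1/2$ we have $\mathrm{Re}(1/Q)\ge2/3$, so
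$$\frac{t^2}{2}\frac{d}{dt}|Q-1|^2\ge\frac23|Q-1|^2-Ct .$$
For small $t_0$, a solution starting in this disk at $t_0$ therefore stays in it as $t$ decreases. Since $t^{-2}$ is not integrable at $0$, the same inequality gives $Q\to1$.

Two different such solutions satisfy
$$t^2\frac{d}{dt}(Q_1-Q_2)=\Big(\frac{\mu}{Q_1Q_2}-2t\Big)(Q_1-Q_2),$$
so that $\ln|Q_1-Q_2|\sim-1/t$.

The fibre $t=t_0$, $P\neq0$, is transverse to the leaves. By (6.2), a dense set of initial values in the disk belongs to $\mathcal L$. Each gives a branch of $z$ that continues along the reflected arc, which ends at $\bar w_1$, and has a finite limit there. Any two of these branches obey
$$\ln|z_1(w)-z_2(w)|\sim-\frac{|\beta|^3}{4c^2\,|w-\bar w_1|^{1/2}}. \tag{7.2}$$

Two different convergent series in fractional powers of $w-\bar w_1$ cannot differ by less than every power. So at most one of these infinitely many branches has such an expansion. Together with Results I and II, this proves Result III.

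For the remaining branches, $\bar w_1$ is not even an isolated singularity with finitely many sheets. Otherwise (2.4) and Gronwall's inequality would bound $P$ on a finitely sheeted punctured disk, and a convergent expansion would follow.

All these branches have $P-A=-b-t/\gamma+O(t^2)$. At leading order they look like square roots, which explains why dominant balances do not detect them.

## 8. Absence of a closed form for Stokes wave

### 8.1. Density of the Taylor coefficients of branches

Fix $n\ge1$, a point $s_0$ other than a corner, and a branch $X_0$ of $A$ at $s_0$ with $X_0'(s_0)\ne0$. Let $\alpha_0=X_0(s_0)$ and $m=2n+2$. Given $\alpha_1,\dots,\alpha_m$ with $\alpha_j+\alpha_{j+1}\neq0$, define germs successively by
$$X_j'X_{j+1}'(X_j+X_{j+1})=-c^2,\qquad X_{j+1}(s_0)=\alpha_{j+1}. \tag{8.1}$$
Repeated differentiation shows that
$$\Psi(\alpha_1,\dots,\alpha_m)=(X_m,X_m',\dots,X_m^{(n)})(s_0)$$
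is a rational map, regular on this domain.

By (6.2) and transversality, $X_1$ is a branch of $A^*$ for a dense set of $\alpha_1$. By the reflected statement, for each such $\alpha_1$ the germ $X_2$ is a branch of $A$ for a dense set of $\alpha_2$, and so on. Hence $X_m$ is a branch of $A$ for a dense set of $\alpha\in\mathbb C^m$.

It remains to show that $\Psi$ has dense image. It suffices to find one point where its differential is onto. The image is then not contained in a proper algebraic subset, so by Chevalley's theorem it contains the complement of one.

Choose nonzero numbers $r_0,\dots,r_n$, and for $0\le k\le n$ set
$$\alpha_{2k+1}=\frac1{r_k}-\alpha_0,\qquad \alpha_{2k+2}=\alpha_{2k}+\epsilon_k .$$
The germs $X_{2k}$ and $X_{2k+2}$ solve the same first order equation, so they coincide when $\epsilon_k=0$. Linearizing that equation at $\epsilon=0$ gives $\partial X_m/\partial\epsilon_k=\phi_k$, where
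$$\phi_k'=-X_0'\,r\,\phi_k,\qquad\phi_k(s_0)=1.$$
Here $r=1/(X_0+X_{2k+1})$ solves (2.7) with $A=X_0$ and $r(s_0)=r_k$.

It follows that $\phi_k^{(j)}=\Pi_j(s,r)\phi_k$, where $\Pi_0=1$ and
$$\Pi_{j+1}=\partial_s\Pi_j+\Big(\frac{c^2r^3}{X_0'}-X_0'r^2\Big)\partial_r\Pi_j-X_0'r\,\Pi_j .$$
For $j\ge1$, $\Pi_j$ is a polynomial in $r$ of exact degree $2j-1$. Indeed $\Pi_1=-X_0'r$, and the step from $j$ to $j+1$ multiplies the leading coefficient by $(2j-1)c^2/X_0'$.

The polynomials $\Pi_0,\dots,\Pi_n$ at $s=s_0$ are therefore linearly independent. So the $r_k$ can be chosen with $\det[\Pi_j(s_0,r_k)]\ne0$. This determinant is the Jacobian of $\Psi$ with respect to $\epsilon$, which proves the first part of Result IV.

### 8.2. Differential equations for the map and the profile

Suppose that $\Phi(w,z,z',\dots,z^{(n)})=0$ on an open set or a regular real interval, where $\Phi$ is a polynomial or even an entire function. The identity persists on all branches. By Section 8.1, $\Phi$ vanishes on a dense subset of $\mathbb C^{n+2}$. So $\Phi\equiv0$.

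Now suppose that $\eta$ satisfies a nontrivial polynomial ODE on an interval where the surface is a regular graph. Then the field $\mathcal F=\mathbb C(x,\eta,\eta_x,\eta_{xx},\dots)$ has finite transcendence degree over $\mathbb C$. By (1.1),
$$x_u^2=\frac{c^2}{(1+\eta_x^2)(c^2-2\eta)}\in\mathcal F .$$
The field $\mathcal F(x_u)$ has the same transcendence degree, contains $z=x+i\eta$, and is closed under $d/du=x_u\,d/dx$. So $z$ and its derivatives in $u$ are algebraically dependent, which was just excluded. Result IV is proved.

Solutions of polynomial ODEs form a class closed under algebraic operations, composition, inversion, differentiation and integration (see Rubel 1989). Hence no finite formula built by these operations from elementary, Lambert, elliptic, hypergeometric or Painlevé functions represents a periodic wave. This contrasts with pure capillary waves, which are elementary (Crapper 1957).

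## 9. Concluding remarks

The chain of sheets computed in L16 exists for every non-limiting Stokes wave, and the exponent $2/3$ governs its growth at every amplitude. The complete Riemann surface is much larger. Its square root branch points project densely, and each is accompanied by transcendental singularities at the conjugate position. The coupling that L16 could not exclude thus does occur, and the square root hypothesis fails on the complete surface, already at $w=-iv_c$.

Two questions are not settled here. First, the paths of Sections 4–6 cross the lines $\mathrm{Re}\,w=\pm\pi$, which the computations of L16 avoided. Its conjecture remains open if restricted to sheets reached without leaving one period. Second, we do not address the nested square root formula proposed in L16 for the limit $v_c\to0$.

## Appendix A. Solutions issuing from a distant branch point

Let $|\arg N|<\pi/4$ and $E=E_0+t(N-E_0)$, $0\le t\le1$. Constants below are independent of $N$. For large $N$ this segment lies in the sector of Section 5.2, and
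$$1+\tfrac12t|N|\le|E|\le|N|,\qquad |N+E|\ge\tfrac12|N| .$$
Thus $|g|\le C/(1+t|N|/2)$. This bound decreases in $t$, so its mean over $[t,1]$ is at most its mean over $[0,1]$. Hence
$$\int_E^N|g|\,|dE'|\le C|N-E|\frac{\ln|N|}{|N|}. \tag{A 1}$$

By (5.4), the two solutions with $P(N)=0$ satisfy
$$P^2=E^2-N^2+h,\qquad h=-2\int_E^Ng(E')\,[E'-P(E')]\,dE' . \tag{A 2}$$
As long as $|P|\le2|N|$, which holds near $E=N$, (A 1) gives
$$|h|\le C|N-E|\ln|N|\le 2C|N^2-E^2|\frac{\ln|N|}{|N|}.$$
For large $N$ this implies $0<|P|^2\le3|N|^2$ when $E\ne N$. Both solutions therefore continue to $E_0$. With the principal root,
$$P=\pm iN\sqrt{1-E^2/N^2}+O(\ln|N|).$$

Substitution in (A 2) gives
$$h(E_0)=-2c^2N\pm2iN\int_{E_0}^Ng\sqrt{1-E^2/N^2}\,dE+O(\ln^2|N|).$$
By (5.4), $\int_{E_0}^Ng\,dE=c^2\ln N+C_0+O(1/N)$ for a constant $C_0$. Since $|\sqrt{1-\tau^2}-1|\le|\tau|^2$ for $|\tau|\le1$, we also have
$$\int_{E_0}^Ng\Big(\sqrt{1-E^2/N^2}-1\Big)dE=c^2\int_0^1\frac{\sqrt{1-\tau^2}-1}{\tau}\,d\tau+O(1/N).$$

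Let $C_1$ be the sum of $C_0$ and the constant on the right. Then
$$P(E_0)^2=-N^2-2c^2N\pm2iN(c^2\ln N+C_1)+O(\ln^2|N|).$$
Taking the root close to $\pm iN$, we obtain
$$P(E_0)=\pm i(N+c^2)+c^2\ln N+C_1+O\Big(\frac{\ln^2|N|}{|N|}\Big),$$
which is the estimate used in Section 5.2.
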